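# A direct proof of the characterization of Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcar, Jech and Zapletal characterized Cohen algebras by means of closed unbounded sets of countable regular subalgebras. We give a short, elementary proof of their theorem. The free generators are obtained by an explicit formula from a single enumeration of a dense subalgebra.

## 1. Introduction

Let $\mathbf C_\kappa$ be the completion of the free Boolean algebra with $\kappa$ generators, where $\kappa$ is infinite. Forcing with it adds $\kappa$ Cohen reals. The *Cohen algebras* are the Boolean algebras whose completion is isomorphic to some $\mathbf C_\kappa$.

In Section 3 we prove Theorem 3.2 of [B-J-Z]:

**Theorem 3.1** (Balcar–Jech–Zapletal). *An infinite Boolean algebra $B$ of uniform density is Cohen if and only if there is a closed unbounded set $C\subseteq[B]^\omega$, consisting of regular subalgebras of $B$, such that*
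$$\langle A_1\cup A_2\rangle\in C\quad\text{for all }A_1,A_2\in C.\tag{$*$}$$

The theorem refines results of Koppelberg [Ko2] and Bandlow [Ba], which build on work of Shapiro. It also appears in [J, Theorem 30.10] and [H-S, Theorem 5.3.9], and it is used in the recent papers [G] and [K-K-T]. For the contents of [Ko2], [Ba] and [H-S] we follow the accounts in [Ko-Sh] and [K-K-T].

The difficulty is to produce free generators from $C$. The proof in [B-J-Z] first establishes the countable chain condition. It then builds two chains, one of subalgebras of $B$ and one of free subalgebras of the completion, and keeps them dense in each other. Every successor step requires an infinite alternation between the two chains, with repeated use of a lemma of Vladimirov [V] on the existence of independent elements.

Our proof of this direction needs neither the chain condition, nor Vladimirov's lemma, nor the alternation. We use $C$ only to choose a sequence as in the following statement.

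**Theorem 3.4.** *Let $D$ be a complete Boolean algebra of infinite uniform density $\kappa$. Let $b_\alpha$, $\alpha<\kappa$, generate a dense subalgebra of $D$, and assume that $\langle\{b_\beta:\beta<\alpha\}\rangle$ is regular in $D$ for each limit $\alpha<\kappa$. Then $D\cong\mathbf C_\kappa$.*

The statement is a case of Koppelberg's chain criterion [Ko2]; our contribution is its proof. A generic filter assigns a bit to each $b_\alpha$. Delete every bit that is already decided by the preceding ones, and close up the gaps. The remaining sequence is Cohen generic, and its coordinates are the required free generators. We carry this out in Boolean terms, without forcing.

For $\kappa=\omega$ the idea is familiar: a perfect subset of $2^\omega$ is mapped homeomorphically onto $2^\omega$ by reading only the bits at splitting nodes. It also resembles Doob's optional skipping [D]. We have not found the transfinite construction in the literature on Cohen algebras.

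In Section 4 we apply Theorem 3.4 to semi-Cohen algebras of density $\aleph_1$.

## 2. Preliminaries

Our notation is that of [B-J-Z]; the general reference is [Ko1]. Thus $B^+=B\setminus\{0\}$, $\overline B$ is the completion of $B$, and $\langle X\rangle$ is the subalgebra generated by $X$. The *density* of $B$ is the smallest cardinality of a dense set. It is *uniform* if it equals the density of $B\restriction b$ for all $b\in B^+$. If $B$ is infinite and has uniform density $\kappa$, then $\kappa$ is infinite and $\overline B$ has uniform density $\kappa$ as well.

A set $C$ of countable subsets of $B$ is *closed unbounded* if it contains the unions of its countable chains and every countable subset of $B$ is included in a member of $C$.

We write $\varepsilon x$ for $x$ or $-x$, according as the sign $\varepsilon$ is $+$ or $-$. A *monomial* in a family $\{u_\xi\}$ is a finite product of elements $\pm u_\xi$; the empty product is $1$. The family is *independent* if all monomials with distinct indices are nonzero. A complete algebra is isomorphic to $\mathbf C_\kappa$ exactly when it has an independent family of size $\kappa$ whose nonzero monomials are dense.

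A subalgebra $A$ of $B$ is *regular* if every sum that exists in $A$ is also the sum in $B$. Dense subalgebras and complete subalgebras are regular, and regularity is transitive. A regular subalgebra of $B$ is regular in every intermediate subalgebra.

The next two lemmas are standard.

**Lemma 2.1.** *Let $A$ be a subalgebra of $B$.*

(a) *$A$ is not regular if and only if, for some $b\in B^+$, the set $\{a\in A^+:a\cdot b=0\}$ is dense in $A$.*

(b) *If $B$ is complete and $A$ is regular, then $A$ is dense in the complete subalgebra that it generates.*

*Proof.* (a) Suppose that $X\subseteq A$ has sum $c$ in $A$ but not in $B$. Some $b\in B^+$ below $c$ is then disjoint from all members of $X$. Each $a\in A^+$ meets $-c$ or a member of $X$, and that meet is disjoint from $b$. Conversely, if the given set is dense, its sum in $A$ is $1$, although $-b$ is an upper bound for it in $B$.

(b) For $X\subseteq A$, let $X'$ consist of the elements of $A$ disjoint from all members of $X$. The sum of $X\cup X'$ is $1$ in $A$, hence in $B$, so $-\sum X=\sum X'$. Therefore the sums of subsets of $A$ form a complete subalgebra, and $A$ is dense in it. $\square$

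If $A$ is a complete subalgebra of a complete algebra $D$ and $b\in D$, let $pr^A(b)$ be the least element of $A$ above $b$. The element $s$ below is the usual tool for analyzing simple extensions; cf. [Ko3].

**Lemma 2.2.** *For such $A$, $D$ and $b$, let $s=pr^A(b)\cdot pr^A(-b)$, and let $\varepsilon$ be either sign.*

(a) *$A(b)=\{a\cdot b+(a'-b):a,a'\in A\}$ is a complete subalgebra of $D$.*

(b) *If $a\in A^+$ and $a\le s$, then $a\cdot\varepsilon b\ne0$.*

(c) *$\varepsilon b-s\in A$.*

*Proof.* (a) Sums and complements are computed separately in $a$ and in $a'$.

(b) If $a\cdot\varepsilon b=0$, then $s\le pr^A(\varepsilon b)\le -a$, and so $a=0$.

(c) Since $-pr^A(-\varepsilon b)\le\varepsilon b\le pr^A(\varepsilon b)$, we have $\varepsilon b-s=-pr^A(-\varepsilon b)$. $\square$

## 3. Cohen algebras

**Theorem 3.1.** *An infinite Boolean algebra $B$ of uniform density is Cohen if and only if there is a closed unbounded set $C\subseteq[B]^\omega$ of regular subalgebras of $B$ satisfying $(*)$.*

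We begin with necessity. The set $C$ below is a variant of the one in [B-J-Z, Lemma 3.3], defined so that closure and $(*)$ are both immediate.

**Lemma 3.2.** *Every dense subalgebra $B$ of $\mathbf C_\kappa$ has such a set $C$.*

*Proof.* Let $x_i$, $i\in\kappa$, be the free generators. For $S\subseteq\kappa$, let $\mathbf C_S$ be the complete subalgebra generated by $\{x_i:i\in S\}$. We use two standard facts: the nonzero monomials in these $x_i$ are dense in $\mathbf C_S$, and $\mathbf C_\kappa$ has the countable chain condition. By the latter, each element belongs to $\mathbf C_S$ for some countable $S$. For the same reason we can fix countable sets $Y_i\subseteq B$ such that both $x_i$ and $-x_i$ are sums of subsets of $Y_i$.

Let $C$ consist of the countable subalgebras $A$ of $B$ such that, for some countably infinite $S\subseteq\kappa$,
$$\bigcup_{i\in S}Y_i\subseteq A\subseteq\mathbf C_S .$$
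If $S_n$ witnesses $A_n\in C$, then $\bigcup_nS_n$ witnesses $\langle\bigcup_nA_n\rangle\in C$. So $C$ is closed and satisfies $(*)$.

Given a countable subalgebra $A_0$ of $B$, recursively choose a countably infinite $S_n$ with $A_n\subseteq\mathbf C_{S_n}$ and put $A_{n+1}=\langle A_n\cup\bigcup_{i\in S_n}Y_i\rangle$. Then $\bigcup_nA_n\in C$, so $C$ is unbounded.

Finally, let $S$ witness $A\in C$. By distributivity, each monomial in $\{x_i:i\in S\}$ is a sum of elements of $A$. Thus $A$ is dense in $\mathbf C_S$, hence regular in $\mathbf C_\kappa$ and in $B$. $\square$

For sufficiency, we first pass from finite to arbitrary subfamilies of $C$. This is Lemma 3.6 of [B-J-Z], proved here by a closure argument that avoids the chain condition.

**Lemma 3.3.** *If $C$ is as in Theorem 3.1 and $\emptyset\neq E\subseteq C$, then $A=\langle\bigcup E\rangle$ is regular in $B$.*

*Proof.* If not, Lemma 2.1(a) gives $b\in B^+$ and $f:A^+\to A^+$ with $f(a)\le a-b$ for all $a$. Each value of $f$ is generated by finitely many members of $E$. Closing off in $\omega$ steps, we obtain a nonempty countable $E_0\subseteq E$ such that $A_0=\langle\bigcup E_0\rangle$ is closed under $f$. By Lemma 2.1(a), $A_0$ is not regular. But $A_0\in C$, because $C$ is closed and satisfies $(*)$. $\square$

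**Theorem 3.4.** *Let $D$ be a complete Boolean algebra of infinite uniform density $\kappa$. Let $b_\alpha$, $\alpha<\kappa$, generate a dense subalgebra of $D$, and assume that $\langle\{b_\beta:\beta<\alpha\}\rangle$ is regular in $D$ for each limit $\alpha<\kappa$. Then $D\cong\mathbf C_\kappa$.*

For $\alpha\le\kappa$, let $D_\alpha$ be the complete subalgebra generated by $\{b_\beta:\beta<\alpha\}$. Then $D_0=\{0,1\}$ and $D_\kappa=D$. By Lemma 2.2(a), $D_{\alpha+1}=D_\alpha(b_\alpha)$. By Lemma 2.1(b), $\bigcup_{\beta<\alpha}D_\beta$ is dense in $D_\alpha$ for every limit $\alpha\le\kappa$.

For $\alpha<\kappa$ put
$$s_\alpha=pr^{D_\alpha}(b_\alpha)\cdot pr^{D_\alpha}(-b_\alpha).$$
Define a $\kappa\times\kappa$ matrix by recursion on $\alpha$ and, for fixed $\alpha$, on $\xi$. Let $t(\xi,\alpha)=0$ for $\xi>\alpha$, and let
$$t(\xi,\alpha)=s_\alpha-\Big(\sum_{\eta<\xi}t(\eta,\alpha)+\sum_{\beta<\alpha}t(\xi,\beta)\Big)\qquad(\xi\le\alpha).\tag{1}$$
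Thus each entry is the part of $s_\alpha$ not already used in its column or its row. The free generators will be
$$u_\xi=\sum_{\alpha<\kappa}t(\xi,\alpha)\cdot b_\alpha\qquad(\xi<\kappa).\tag{2}$$

In the language of the introduction, $s_\alpha$ says that bit $\alpha$ is kept, $t(\xi,\alpha)$ says that it is the $\xi$-th bit kept, and $u_\xi$ is the value of the $\xi$-th bit kept. From now on, monomials are monomials in the $u_\xi$.

**Lemma 3.5.** *For all $\xi,\alpha<\kappa$ and either sign $\varepsilon$:*

(a) *$t(\xi,\alpha)\in D_\alpha$, and $\sum_{\eta\le\alpha}t(\eta,\alpha)=s_\alpha$;*

(b) *$t(\xi,\alpha)\cdot\varepsilon u_\xi=t(\xi,\alpha)\cdot\varepsilon b_\alpha$;*

(c) *if $\eta<\xi$, then $t(\xi,\alpha)\le\sum_{\beta<\alpha}t(\eta,\beta)$ and $t(\xi,\alpha)\cdot\varepsilon u_\eta\in D_\alpha$.*

*Proof.* By (1), the entries of any one row, or of any one column, are pairwise disjoint.

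(a) The first assertion follows by induction. For the second, take $\xi=\alpha$ in (1), where the second sum is then $0$.

(b) This follows from (2), since the entries of row $\xi$ are disjoint.

(c) We may assume $\xi\le\alpha$. Let $x=t(\xi,\alpha)-\sum_{\beta<\alpha}t(\eta,\beta)$. Then $x\le s_\alpha$, and $x$ is disjoint from both sums in the definition of $t(\eta,\alpha)$. So $x\le t(\eta,\alpha)\cdot t(\xi,\alpha)=0$, which proves the inequality. Together with (b), it gives
$$t(\xi,\alpha)\cdot\varepsilon u_\eta=t(\xi,\alpha)\cdot\sum_{\beta<\alpha}t(\eta,\beta)\cdot\varepsilon b_\beta\in D_\alpha.\qquad\square$$

**Lemma 3.6.** *For every $\alpha\le\kappa$, the nonzero monomials that belong to $D_\alpha$ are dense in $D_\alpha$.*

*Proof.* We use induction on $\alpha$. For $\alpha=0$, take the monomial $1$. At a limit $\alpha$, use the density of $\bigcup_{\beta<\alpha}D_\beta$.

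Let $x\in D_{\alpha+1}^+$. After shrinking $x$, we have $x=a\cdot\varepsilon b_\alpha$ with $a\in D_\alpha$. By Lemma 2.2(c), $x-s_\alpha\in D_\alpha$. If this element is nonzero, we apply the induction hypothesis to it.

Otherwise $a\cdot s_\alpha\ge x>0$, so $a\cdot t(\xi,\alpha)\neq0$ for some $\xi$, by Lemma 3.5(a). The induction hypothesis gives a monomial $m\in D_\alpha^+$ below $a\cdot t(\xi,\alpha)$. By Lemma 3.5(b),
$$m\cdot\varepsilon u_\xi=m\cdot\varepsilon b_\alpha .$$
The left side is a monomial. The right side belongs to $D_{\alpha+1}$, lies below $x$, and is nonzero by Lemma 2.2(b). $\square$

**Lemma 3.7.** *The family $\{u_\xi:\xi<\kappa\}$ is independent.*

*Proof.* We first show that every row has sum $1$. Fix $\xi$, and let $c=-\sum_\alpha t(\xi,\alpha)$. By (2) and Lemma 3.5(c), $c\cdot u_\zeta=0$ for all $\zeta\ge\xi$. Hence every nonzero monomial below $c$ equals $c\cdot m$ for a monomial $m$ with all indices less than $\xi$. There are fewer than $\kappa$ such $m$. By Lemma 3.6, $D\restriction c$ therefore has density less than $\kappa$. As the density is uniform, $c=0$.

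Now let $m$ be a nonzero monomial with all indices less than $\xi$. Since row $\xi$ has sum $1$, there is an $\alpha$ such that $a=m\cdot t(\xi,\alpha)\ne0$. By Lemma 3.5(a) and (c), $a\in D_\alpha$ and $a\le s_\alpha$. So, for either sign, Lemmas 3.5(b) and 2.2(b) give
$$m\cdot\varepsilon u_\xi\ \ge\ a\cdot\varepsilon u_\xi=a\cdot\varepsilon b_\alpha\ne0 .$$
Independence follows by induction on the number of factors, taken in increasing order of their indices. $\square$

Lemma 3.6 for $\alpha=\kappa$ and Lemma 3.7 prove Theorem 3.4.

*Proof of Theorem 3.1.* Necessity is Lemma 3.2. For sufficiency, let $B$ have uniform density $\kappa$, and let $\{d_\gamma:\gamma<\kappa\}$ be dense in $B$. If $\kappa=\omega$, apply Theorem 3.4 to $\overline B$ with $b_n=d_n$.

If $\kappa$ is uncountable, choose for each $\gamma<\kappa$ some $A_\gamma\in C$ containing $d_\gamma$, and enumerate it as
$$A_\gamma=\{b_{\omega\cdot\gamma+n}:n<\omega\}.$$
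Since $\omega\cdot\kappa=\kappa$, this defines a sequence $b_\alpha$, $\alpha<\kappa$, which generates a dense subalgebra of $\overline B$. Every limit $\alpha<\kappa$ has the form $\omega\cdot\delta$, and then
$$\langle\{b_\beta:\beta<\alpha\}\rangle=\Big\langle\bigcup_{\gamma<\delta}A_\gamma\Big\rangle .$$
This algebra is regular in $B$ by Lemma 3.3, and hence in $\overline B$. By Theorem 3.4, $\overline B\cong\mathbf C_\kappa$. $\square$

## 4. Semi-Cohen algebras

An algebra of uniform density is *semi-Cohen* if it satisfies the condition of Theorem 3.1 with $(*)$ omitted. The characterization of these algebras by collapsing forcing in [B-J-Z, Theorem 4.3] rests on the following fact, Theorem 4.2 of that paper. It too is immediate from Theorem 3.4.

**Corollary 4.1.** *Every semi-Cohen algebra $B$ of density $\aleph_1$ is Cohen.*

*Proof.* Let $C$ witness that $B$ is semi-Cohen. Proceed as in the proof of Theorem 3.1, choosing each $A_\gamma\in C$ to include all the earlier ones. For $0<\delta<\omega_1$, the union $\bigcup_{\gamma<\delta}A_\gamma$ belongs to $C$ and is therefore regular. So Theorem 3.4 applies. $\square$
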